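\documentclass[conference,a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\dlin}{d_{\mathrm{lin}}}
\newcommand{\transp}{{\sf T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy

\title{Linear Schemes Do Not Achieve the Degrees of Freedom of Generic Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linearity conjecture asserts that linear beamforming over time-varying channels achieves the degrees of freedom (DoF) of any wireless network with generic gains. We disprove it. For every $\epsilon>0$, we construct two-hop networks with $K$ unicast flows, single-antenna nodes and no side information, whose sum DoF is $\Omega(K)$ while linear schemes achieve at most $K^{\epsilon}$. The ratio can be made $K^{1-o(1)}$. This exponent is the largest possible, and with one hop there is no gap. For achievability, we extend the Precoded Compute-and-Forward scheme of Hong and Caire by using a formal derivative as the precoder. The same scheme shows that, in every network, generic gains support at least half of the DoF region of any other gains on the same graph. As a consequence, the spatial scale invariance conjecture holds for all networks up to a factor of two.
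\end{abstract}

\section{Introduction}

When many flows share a wireless medium, interference is usually handled by linear processing. With generic time-varying gains, this has repeatedly proved optimal in terms of degrees of freedom (DoF). Linear schemes achieve the sum DoF of the $K$-user interference channel \cite{CJ}, of X networks \cite{CJX}, and of the fully connected two-hop networks with two flows \cite{Gou} and with $K$ flows \cite{SA}. They can fall short on constant channels \cite{Issa}, but in that example the loss disappears once the gains vary.

These results led to the \emph{linearity conjecture}: linear beamforming over time-varying channels suffices to achieve the information-theoretic DoF, for almost all channel realizations. It is recorded in \cite[Sec.~1]{Sun}, among general properties identified by Jafar for which neither a proof nor a counterexample was known. Another property on that list is \emph{spatial scale invariance} \cite{WGJ}: multiplying the number of antennas at every node by $M$ should multiply the DoF by $M$.

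For wired networks, linear codes are known to be insufficient \cite{DFZ,BKL}. In index coding, the best linear rate can depend on the field by a factor almost as large as the number of users \cite{LS}. Such examples can be carried over to wireless models by giving messages to the receivers as side information, or by isolating the links from one another. The gains then play no role. In a two-hop interference network, however, each relay sees a mixture of many sources whose coefficients are chosen by nature. Generic coefficients satisfy none of the algebraic identities on which the wired examples rely. This raises the question: \emph{Can a network with generic gains exploit the arithmetic of a finite ring, and how much can it gain over linear processing?}

Our starting point is the Precoded Compute-and-Forward (PCoF) scheme, introduced by Hong and Caire for a two-user cognitive channel \cite{HC}. It has two steps. The signals are first scaled so that a receiver sees an exact integer combination, which it decodes by Compute-and-Forward (CoF) \cite{NG}. The data are also precoded in the digital domain, so that the decoded combination is the desired one. In \cite{HC} one receiver computes, and one scalar suffices for each step. To serve all receivers at once, we scale by monomials in the gains, as in \cite{CJ,Motahari,NW}, and we precode with a \emph{formal derivative}. This precoder is the main new ingredient. It replaces all the gains of a network by arbitrarily prescribed values, at the cost of a factor of two.

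Our main result is that the linearity conjecture fails in two-hop single-antenna networks, by a factor $K^{1-o(1)}$ (Theorem~\ref{thm:main}). For example, there are such networks with at least $K/(5\log K)$ DoF, of which linear schemes achieve only $K^{o(1)}$. Their connectivity pattern comes from the polynomial method of Frankl and Wilson \cite{FW} and Alon \cite{Alon}, as used by Lubetzky and Stav \cite{LS}. We also extend the ``half the cake'' theorem of \cite{CJ} to arbitrary networks and message sets (Theorem~\ref{thm:half}). This gives spatial scale invariance within a factor of two.

\section{Preliminaries}\label{sec:pre}

This section fixes the model and derives the form of CoF that we need. Logarithms are to base two.

\subsection{System Model}

A network $\Nc$ consists of a finite directed graph without loops, a number $m_v$ of antennas at each full-duplex node $v$, and independent uniform messages $W_1,\dots,W_K$. Each message is known to some nodes and demanded by others. At time $\tau$, node $v$ receives
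\begin{equation}\label{eq:channel}
y_v[\tau]=\sum_{u\to v}H_{vu}[\tau]\,x_u[\tau]+z_v[\tau],
\end{equation}
where all noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. The input $x_u[\tau]$ is a function of the messages known at $u$, its past outputs, and all present and past gains. Its expected power, averaged over the block, is at most $P$. Achievable rates are defined by vanishing average error probability.

A \emph{link} $e=(a,b)$ joins an antenna $b$ of $u$ to an antenna $a$ of $v$, where $u\to v$. Let $r$ be the number of links, $\Delta$ the largest number of links entering one antenna, and $h[\tau]\in\CC^r$ the vector of gains. A channel is \emph{bounded} if the $h[\tau]$ are i.i.d.\ with bounded support. This includes every constant channel. A channel is \emph{generic} in either of two cases:
\begin{itemize}
\item it is constant and $h$ lies outside a set of Lebesgue measure zero, specified in the proof of Lemma~\ref{lem:cof};
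\item the $h[\tau]$ are i.i.d.\ with a density on $\CC^r$, and all magnitudes lie between two positive constants (generic fading).
\end{itemize}
The DoF region $\Dc(H)$ of a channel $H$ is the closure of the set of limits of $(R_1(P),\dots,R_K(P))/\log P$ as $P\to\infty$, over achievable rate tuples. Its largest coordinate sum is $\dsum$. We write $\Nc^{(M)}$ for the network with $Mm_v$ antennas at node $v$.

A \emph{two-hop network} has three layers of single-antenna nodes: $K$ sources, some relays, and $K$ destinations. Edges join consecutive layers, and need not all be present. Message $W_i$ is known only at source $i$ and demanded only at destination $i$.

\subsection{Linear Schemes}\label{subsec:lin}

A linear scheme for a two-hop network works on blocks of $T$ symbols, viewed as vectors in $\RR^{2T}$. Source $i$ sends $V_is_i$, where $V_i$ is a real square matrix and the $s_i$ are independent standard Gaussian vectors. Each relay sends a real-linear function of the block that it received. User $i$ obtains the rate
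\begin{equation}\label{eq:linrate}
R_i=\tfrac1T\, I(s_i;y_i\mid \text{gains}),
\end{equation}
where $y_i$ is the block received at its destination. The length $T$ may depend on $P$. Subject to the power constraint, all matrices may depend on $P$ and on all gains, including future ones.

Let $\dlin$ be the limit superior of the best such sum rate divided by $\log P$. This definition covers zero-forcing, interference alignment and neutralization over symbol extensions of any length. It also allows asymmetric complex signaling and power control.

\subsection{Compute-and-Forward}

Attach an indeterminate $t_e$ to each link. In one use of the \emph{$(N,Q)$ polynomial channel}, each antenna $b$ inputs a polynomial $f_b$ of degree less than $N$ in each $t_e$, with coefficients in $\{0,\dots,Q-1\}$. Each antenna $a$ outputs the integer polynomial
\begin{equation}\label{eq:poly}
g_a=\sum_{b}t_{ab}\,f_b ,
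\end{equation}
where the sum runs over the links entering $a$. An input has $N^r$ coefficients, and an output has at most $L=(N+1)^r$.

The next lemma is a version of the aligned CoF of Niesen and Whiting \cite{NW}; see \cite{NNW} for a fading counterpart. We include a proof for our model.

\begin{lemma}\label{lem:cof}
Fix a generic channel, $N\ge1$ and $\delta>0$. For every large $P$ there is an integer $Q$, with $Q\to\infty$ as $P\to\infty$, such that the following holds. For large $\ell$, a batch of $\ell$ uses of the $(N,Q)$ polynomial channel can be carried out in at most
\begin{equation}\label{eq:cost}
(1+\delta)\,\ell L\,\frac{\log Q}{\log P}
\end{equation}
channel uses, with peak power at most $P$. The error probability vanishes as $\ell\to\infty$, uniformly over the inputs.
\end{lemma}

\begin{IEEEproof}
Fix a small $\eta>0$. Given $Q$, choose a prime $p_0$ with $\Delta Q<p_0\le 2\Delta Q$. We first send, without coding, polynomials whose coefficients lie in $\{0,\dots,p_0-1\}$.

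\emph{Constant gains.} Kleinbock's theorem \cite[Thm.~1.1]{Kleinbock} implies the following. If $1,\phi_1,\dots,\phi_n$ are holomorphic on $\CC^r$ and linearly independent over $\RR$, then for almost every $h$ and every $\nu>(n-1)/2$, only finitely many $c\in\ZZ^n$ satisfy $|c_0+\sum_j c_j\phi_j(h)|\le\|c\|_\infty^{-\nu}$ for some $c_0\in\ZZ$. Apply it to the $L$ monomials of degree at most $N$ in each variable. Exclude the exceptional sets for all $N$, and the zeros of all nonzero integer polynomials. For every remaining $h$ there is $\kappa_0>0$ such that
\[
|g(h)|\ge \kappa_0\,\|g\|_\infty^{-(L-2)/2-\eta}
\]
for all nonzero integer combinations $g$ of these monomials. Here $\|g\|_\infty$ is the largest absolute coefficient.

Let $Q=\lfloor P^{1/(L+5\eta)}\rfloor$ and $\gamma=Q^{(L-2)/2+2\eta}$. Antenna $b$ sends $\gamma f_b(h)$, with power $O(Q^{L+4\eta})=o(P)$. Antenna $a$ receives $\gamma g_a(h)$ plus noise. Distinct candidates for $g_a$ give points at distance $\Omega(Q^\eta)$. One channel use therefore gives one use of \eqref{eq:poly}, unless some noise sample reaches half of the minimum distance.

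\emph{Fading gains.} Let $Q=\lfloor P^{1/(2+3\eta)}\rfloor$. Combine two inputs as the real and imaginary parts of one polynomial $f_b$. During $L$ slots, antenna $b$ sends $Q^\eta f_b(h[\tau])$, with power $o(P)$. Antenna $a$ receives $Q^\eta g_a(h[\tau])$ plus noise. The $L\times L$ matrix $E$ of the monomials evaluated at these $L$ points is almost surely invertible, since its determinant is a nonzero polynomial. Inverting $E$ and rounding gives $g_a$, unless the noise vector $z$ has $\|E^{-1}z\|\ge Q^\eta/2$. Thus $L$ channel uses give two uses of \eqref{eq:poly}.

In both cases one use of \eqref{eq:poly} costs $(1+O(\eta))L\log Q/\log P$ channel uses. The failure events do not depend on the inputs, are independent between rounds, and have probability below $\eta/2$ for large $P$.

By the Gilbert--Varshamov bound, for large $p_0$ there are long linear codes over $\FF_{p_0}$ of rate at least $1-3\eta$ that correct a fraction $\eta$ of errors. Every antenna encodes the $\ell$ values of each coefficient with the same such code. By linearity, each output coefficient, reduced modulo $p_0$, then runs through a codeword. The receivers decode these codewords with vanishing error probability. The desired output coefficients lie in $[0,\Delta Q]$, so their residues determine them. Taking $\eta$ small proves \eqref{eq:cost}.
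\end{IEEEproof}

\section{An Achievable DoF Region for Generic Networks}\label{sec:pcof}

Lemma~\ref{lem:cof} removes the noise, but the coefficients $t_{ab}$ in \eqref{eq:poly} are still dictated by the channel. Earlier schemes substitute other values for the gains at the relays \cite{SA}, or add the outputs of two matched fading states \cite{Ergodic}. Here we differentiate with respect to the gains.

Consider a single-antenna network, an integer $q\ge2$, and arbitrary coefficients $G_{vu}\in\ZZ_q=\ZZ/q\ZZ$ on its edges. Our goal is to realize the noiseless network
\begin{equation}\label{eq:target}
y_v=\sum_{u\to v}G_{vu}\,x_u \pmod q .
\end{equation}

Write the input coefficients of the polynomial channel with $D=\lfloor\log Q/\log(\Delta q)\rfloor$ digits in base $\Delta q$, using only the digits $0,\dots,q-1$. An output coefficient is a sum of at most $\Delta$ input coefficients, so no carries occur. Reducing the output digits modulo $q$ turns one use of \eqref{eq:poly} into $D$ uses of the same channel over $\ZZ_q$.

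Define the precoder
\begin{equation}\label{eq:nabla}
\nabla=\sum_{e}G_e\,\frac{\partial}{\partial t_e}.
\end{equation}
It does not increase the degree in any variable, and the product rule gives
\begin{equation}\label{eq:leibniz}
\nabla(t_e w)=G_e w+t_e\nabla w .
\end{equation}
The scheme uses the polynomial channel over $\ZZ_q$ twice:
\begin{itemize}
\item Node $u$ takes $N^r$ input symbols as the coefficients of a polynomial $w_u$.
\item In the first use it sends $w_u$, and node $v$ obtains $g_v=\sum_u t_{vu}w_u$.
\item In the second use it sends the precoded data $\nabla w_u$, and node $v$ obtains $g'_v=\sum_u t_{vu}\nabla w_u$.
\end{itemize}
By \eqref{eq:leibniz}, every node $v$ can now compute
\begin{equation}\label{eq:key}
\nabla g_v-g'_v=\sum_{u\to v}G_{vu}\,w_u .
\end{equation}
Read coefficient by coefficient, this is $N^r$ parallel uses of \eqref{eq:target}. By \eqref{eq:cost}, the number of uses of \eqref{eq:target} per channel use, divided by $\log P$, is at least
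\[
\frac{DN^r}{2(1+\delta)L\log Q}\longrightarrow\frac{1}{2\log(\Delta q)},
\]
as $P\to\infty$, then $\delta\to0$ and $N\to\infty$.

A code of length $n$ for \eqref{eq:target} is run in many parallel copies, with one batch for each of its $n$ steps. This respects causality, and the error probability vanishes as the number of copies grows. We have thus established the following.

\begin{theorem}\label{thm:ring}
Suppose that, for some coefficients $G_{vu}\in\ZZ_q$, the network \eqref{eq:target} can deliver $n_i$ symbols of each message $W_i$ without error in $n$ steps. Then, on every generic channel, PCoF achieves the DoF
\[
d_i=\frac{n_i}{n}\cdot\frac{\log q}{2\log(\Delta q)},\qquad i=1,\dots,K .
\]
\hfill\IEEEQED
\end{theorem}

Identity \eqref{eq:leibniz} remains true when $w$ has vector coefficients and the $G_e$ are matrices, which need not commute. The target can therefore also be a Gaussian network with a different number of antennas, operated with an arbitrary code.

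\begin{theorem}\label{thm:half}
Let $\Nc$ be any network and $M,M'\ge1$. For every generic channel $H$ on $\Nc^{(M)}$ and every bounded channel $G$ on $\Nc^{(M')}$,
\[
\frac{1}{M}\,\Dc(H)\ \supseteq\ \frac{1}{2M'}\,\Dc(G).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:half}.
\end{IEEEproof}

The constant $1/2$ cannot be improved. In the fully connected $K$-user interference channel, a diagonal $G$ has $K$ DoF and a generic $H$ has $K/2$ \cite{CJ,Motahari}. If both channels are generic, the theorem applies in both directions.

\begin{corollary}\label{cor:scale}
For every network $\Nc$, every $M$, and generic channels $H_1$ on $\Nc$ and $H_M$ on $\Nc^{(M)}$,
\[
\tfrac{M}{2}\,\Dc(H_1)\subseteq\Dc(H_M)\subseteq 2M\,\Dc(H_1).
\]
\end{corollary}

\section{Linear and Unrestricted Degrees of Freedom}\label{sec:dof}

We now apply Theorem~\ref{thm:ring} to a network on which modular arithmetic is far more effective than real arithmetic. Fix a prime $p$ and an integer $m\ge p^2$, and put
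\[
K=2^m,\qquad k=\lfloor m/p^2\rfloor .
\]
Label the users by $\alpha\in\{0,1\}^m$. With $\dist$ denoting Hamming distance, let
\[
\Sc_\alpha=\{\beta\ne\alpha:\ p\text{ divides }\dist(\alpha,\beta)\}.
\]
The two-hop network $\Nc_{p,m}$ has two kinds of relays:
\begin{itemize}
\item There is one \emph{common relay} for each set $I\subseteq\{1,\dots,m\}$ with $|I|<pk$. It hears all sources and is heard by all destinations.
\item There is one \emph{private relay} for each user $\alpha$. It hears the sources in $\Sc_\alpha$ and is heard only by destination $\alpha$.
\end{itemize}
There are fewer than $2K$ relays in total. Let $h_2$ be the binary entropy function.

\begin{theorem}\label{thm:main}
For every generic channel on $\Nc_{p,m}$, constant or fading,
\begin{equation}\label{eq:main}
\dsum\ge\frac{K}{5p^2}
\qquad\text{and}\qquad
\dlin\le K^{2h_2(1/p)} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
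See Appendix~\ref{app:main}.
\end{IEEEproof}

Given $\epsilon>0$, fix $p$ with $2h_2(1/p)\le\epsilon$ and let $m$ grow. The DoF then grow linearly in $K$, whereas $\dlin\le K^\epsilon$. This disproves the linearity conjecture. Choosing instead a prime $p$ between $\sqrt m/2$ and $\sqrt m$ gives
\[
\dsum\ge\frac{K}{5\log K},\qquad
\dlin\le 2^{O(\sqrt{\log K}\,\log\log K)},
\]
so that $\dsum/\dlin= K^{1-o(1)}$.

The exponent is optimal. Every two-hop network has $\dsum\le K$. If $\dsum>0$, some source has a path to its destination, and amplify-and-forward on that path gives $\dlin\ge1$.

The second hop is also necessary. Consider a one-hop single-antenna interference network with generic fading and any pattern of cross links. The single-user and two-user bounds give $0\le d_i\le1$, and $d_i+d_j\le1$ whenever a cross link joins users $i$ and $j$. The vertices of this polytope have coordinates in $\{0,\frac12,1\}$ \cite{NT}. At a vertex, a user with $d_i=1$ shares no cross link with any other active user. The users with $d_i=\frac12$ are served by the linear scheme of \cite{CJ}. Hence linear schemes are DoF-optimal in this case.

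\section{Concluding Remarks}

With a derivative as its precoder, PCoF lets a generic network imitate any choice of gains on the same graph. Over the ring $\ZZ_q$, this separates the DoF from the linear DoF by a factor $K^{1-o(1)}$ in two-hop networks. Over the complex numbers, it shows that generic gains lose at most half of the DoF of the best gains, in every network.

Our counterexamples are large and partially connected. We do not know whether linear schemes are DoF-optimal in all fully connected networks without receiver side information. We also do not claim that the factor of two in Corollary~\ref{cor:scale} is the best possible.

\appendices

\section{Proof of Theorem~\ref{thm:half}}\label{app:half}

Let $d$ be a limit of normalized achievable rates for $G$. Fix $N$ and $\delta$, take $P$ large, and let $Q$ be given by Lemma~\ref{lem:cof} for $H$. For any $\epsilon>0$, choose a code for $G$ with power $Q^2$, rates $(2d+o(1))\log Q$, large length $n$, and error probability at most $\epsilon$. Implied constants below do not depend on $P$, $n$ or the code.

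We run many copies of this code in parallel, as in \cite{KEM}. The copies form $B$ groups of $J=MN^r$ copies each. For now the nodes share common randomness. They use it to draw a state sequence for $G$, which is the same within a group and independent between groups. They also add an independent uniform shift to each message of each copy, so these messages are independent and uniform.

\subsection{Simulating the signal}

Consider one group and one time step. For each edge $u\to v$, cut $I_M\otimes G_{vu}$ into $M'\times M'$ blocks $G_{ab}$. These blocks are indexed by the links from $u$ to $v$ in $\Nc^{(M)}$. Node $u$ arranges its $J$ input vectors as the coefficients of polynomials $w_b$, one for each of its $Mm_u$ antennas, each having $N^r$ coefficients in $\CC^{M'}$. The noiseless outputs of the $J$ copies are then the coefficients of the polynomials $\sum_bG_{ab}w_b$.

Define $\nabla$ by \eqref{eq:nabla} with these blocks. Let $\xi$ be the vector of real and imaginary parts of all coefficients of all $w_b$ and $\nabla w_b$. It forms the input to $4M'$ uses of the map \eqref{eq:poly}, with real coefficients. By \eqref{eq:key}, the noiseless outputs equal $\Psi\xi$, where the real-linear map $\Psi$ consists of \eqref{eq:poly} followed by local operations at the nodes. Since $G$ is bounded, there is a constant $\sigma>0$ with $\sigma^2\Psi\Psi^\transp\preceq\frac12 I$ for every state.

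Write each entry of $\xi$ as
\[
\xi_j=a_j+Qb_j+\rho_j ,
\]
with $a_j\in\{0,\dots,Q-1\}$, $b_j\in\ZZ$ and $\rho_j\in[0,1)$. The integers $a_j$ are sent in $4M'$ uses of the $(N,Q)$ polynomial channel.

\subsection{Simulating the noise}

We quantize $\rho_j$ so that the error is exactly Gaussian, using a random step size as in \cite{DWilson}. From fresh common randomness draw $\theta_j$ uniform on $[0,1)$ and $\lambda_j=2\sigma\|\zeta_j\|$, where $\zeta_j$ is standard Gaussian in $\RR^3$. Put
\[
c_j=\lfloor\rho_j/\lambda_j+\theta_j\rfloor,\qquad
\omega_j=\lambda_j\bigl(c_j-\theta_j+\tfrac12\bigr)-\rho_j .
\]
Given $\rho_j$ and $\lambda_j$, the error $\omega_j$ is uniform on $(-\lambda_j/2,\lambda_j/2]$. A coordinate of a uniform point on the unit sphere of $\RR^3$ is uniform on $[-1,1]$. Hence the $\omega_j$ are i.i.d.\ centered Gaussian with variance $\sigma^2$, and they are independent of $\xi$, the state and the past.

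Each node sends its integers $b_j$ and $c_j$, in signed unary notation, to all of its out-neighbors. These compute
\[
Qb_j+\lambda_j\bigl(c_j-\theta_j+\tfrac12\bigr)=\xi_j+\omega_j-a_j .
\]
They already have the outputs of \eqref{eq:poly} for the inputs $a_j$. By linearity, every node obtains its part of $\Psi(\xi+\omega)$. It then adds its part of a fresh common Gaussian vector with covariance $\frac12I-\sigma^2\Psi\Psi^\transp$. The result is $\Psi\xi$ plus white Gaussian noise of variance $\frac12$ per real coordinate, independent of the inputs, the state and the past. Thus each copy sees exactly the channel $G$.

\subsection{Rates and error probability}

We have $0\le c_j\le1+1/\lambda_j$ and $\EE[1/\lambda_j]=O(1)$. Also $|b_j|\le1+|\xi_j|/Q$, and the time average of $\EE[\xi_j^2]$ is $O(Q^2)$. The unary descriptions therefore have expected length $O(1)$ per group and step, on average over the $n$ steps.

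For each node and step, reserve $B(\mu+1)$ bits, where $\mu$ is the expected length for one group. In an error-free execution the groups are i.i.d., so the probability of any overflow vanishes as $B\to\infty$. A use of the polynomial channel with a single active antenna carries $\lfloor\log Q\rfloor$ bits to all out-neighbors. The total cost is thus $4M'+O(1/\log Q)$ uses per group and step. By Lemma~\ref{lem:cof}, all $n$ batches succeed with probability tending to one as $B\to\infty$.

By the law of large numbers, with probability tending to one at most a fraction $2\epsilon$ of the copies make a decoding error. Protect each message of positive rate by an outer code across the copies. Its alphabet is large when $n$ is large, so the Gilbert--Varshamov bound gives a code of rate $1-5\epsilon$ that corrects these errors. The overall error probability then vanishes. The physical inputs obey a peak power constraint, so we may fix a good realization of the common randomness.

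By \eqref{eq:cost}, the resulting rate tuple divided by $\log P$ is at least
\[
\frac{(1-5\epsilon)\,MN^r\,(2d+o(1))}{(1+\delta)\,(4M'+o(1))\,L}.
\]
Let $P\to\infty$, then $\epsilon,\delta\to0$ and $N\to\infty$. The limit is $Md/(2M')$, and taking closures proves the theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $A$ be the number of common relays. Since $pk\le m/p\le m/2$, we have $A<K$ and
\begin{equation}\label{eq:binom}
A\le\sum_{j\le m/p}\binom mj\le K^{h_2(1/p)} .
\end{equation}

\subsection{Achievable scheme}

Put $q=p^k$. Let $\chi(n)=1$ if $p$ divides $n$, and $\chi(n)=0$ otherwise. We use the classical fact that $\chi$ has low degree modulo $q$ (see \cite{RWilson}), whose proof is short.

Let $\mathsf S$ be the shift operator on $p$-periodic integer sequences. We have $\mathsf S^p=1$, and $(X-1)^p\equiv X^p-1\pmod p$ as polynomials. Hence $(\mathsf S-1)^p$ is $p$ times an integer polynomial in $\mathsf S$. It follows that $(\mathsf S-1)^j\chi\equiv0\pmod q$ for all $j\ge pk$. Newton's formula then gives integers $c_j$ such that
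\begin{equation}\label{eq:newton}
\chi(n)\equiv\sum_{j<pk}c_j\binom nj \pmod q ,\qquad n\ge0 .
\end{equation}

The number $\binom{\dist(\alpha,\beta)}{j}$ is the $j$-th elementary symmetric polynomial in the $m$ bits $\alpha_i+(1-2\alpha_i)\beta_i$. For fixed $\alpha$, it is a multilinear integer polynomial in $\beta$ of degree at most $j$. Write $\beta^I=\prod_{i\in I}\beta_i$. By \eqref{eq:newton}, there are integers $a_{\alpha,I}$ with
\begin{equation}\label{eq:factor}
\chi(\dist(\alpha,\beta))\equiv\sum_{|I|<pk}a_{\alpha,I}\,\beta^I\pmod q .
\end{equation}

We choose the coefficients in \eqref{eq:target} as follows. When each source $\beta$ sends a symbol $w_\beta\in\ZZ_q$, common relay $I$ and private relay $\alpha$ receive
\[
u_I=\sum_\beta\beta^Iw_\beta
\qquad\text{and}\qquad
v_\alpha=\sum_{\beta\in\Sc_\alpha}w_\beta ,
\]
respectively. The relays forward these symbols. The edges into destination $\alpha$ carry the coefficients $a_{\alpha,I}$ and $-1$, so by \eqref{eq:factor} it receives
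\[
\sum_Ia_{\alpha,I}u_I-v_\alpha
=\sum_\beta\chi(\dist(\alpha,\beta))\,w_\beta-v_\alpha=w_\alpha .
\]
Thus $n$ steps deliver $n-1$ symbols to every user.

The largest in-degree is $\Delta=K$. Letting $n\to\infty$ in Theorem~\ref{thm:ring}, every user achieves
\[
\frac{k\log p}{2(m+k\log p)}\ge\frac{k}{2(m+k)}\ge\frac1{4p^2+2}\ge\frac1{5p^2}
\]
DoF, where we used $k\ge m/(2p^2)$. This proves the first bound in \eqref{eq:main}.

\subsection{Converse}

The argument is a robust form of the entrywise-product rank bound used in \cite{LS}. Define the real $K\times K$ matrix
\[
B_{\alpha\beta}=\prod_{j=1}^{\lfloor m/p\rfloor}\Bigl(1-\frac{\dist(\alpha,\beta)}{jp}\Bigr).
\]
Then $B_{\alpha\alpha}=1$, and $B_{\alpha\beta}=0$ for $\beta\in\Sc_\alpha$. As a function of $\beta\in\{0,1\}^m$, each row lies in the span of the $\beta^I$ with $|I|\le m/p$. By \eqref{eq:binom},
\begin{equation}\label{eq:rankB}
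b:=\rank B\le K^{h_2(1/p)} .
\end{equation}

Fix a linear scheme with block length $T$, and condition on the gains. Stack the blocks received by the common relays and multiply by $\sqrt2$. This gives
\[
U=\sum_\beta\Gamma_\beta s_\beta+z\in\RR^{2TA},
\]
where $z$ is standard Gaussian and $\Gamma_\beta$ combines the precoder $V_\beta$ with the first-hop gains. The gains are bounded, so the power constraint implies
\begin{equation}\label{eq:power}
\EE\sum_\beta\|\Gamma_\beta\|_F^2=O(TP).
\end{equation}
Here and below, implied constants do not depend on $T$, $P$ or the scheme.

The block $y_\alpha$ is a function of $U$, of $s_{\Sc_\alpha}=(s_\beta)_{\beta\in\Sc_\alpha}$, and of noise independent of $U$ and all source symbols. Therefore
\begin{equation}\label{eq:genie}
I(s_\alpha;y_\alpha)\le I(s_\alpha;U,s_{\Sc_\alpha})=\log\det C_\alpha ,
\end{equation}
where $C_\alpha=E_\alpha^{-1/2}$ and $E_\alpha$ is the conditional covariance of $s_\alpha$ given $(U,s_{\Sc_\alpha})$. Revealing all the other source symbols can only reduce this covariance, so
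\begin{equation}\label{eq:trace}
\|C_\alpha\|_F^2=\tr E_\alpha^{-1}\le\tr\bigl(I+\Gamma_\alpha^\transp\Gamma_\alpha\bigr).
\end{equation}

The conditional mean of $s_\alpha$ has the form $F_\alpha\bigl(U-\sum_{\beta\in\Sc_\alpha}\Gamma_\beta s_\beta\bigr)$ for some matrix $F_\alpha$. Put $\Phi_{\alpha\beta}=C_\alpha F_\alpha\Gamma_\beta$. Multiplying the estimation error by $C_\alpha$ gives the vector
\[
(C_\alpha-\Phi_{\alpha\alpha})s_\alpha-\sum_{\beta\notin\Sc_\alpha\cup\{\alpha\}}\Phi_{\alpha\beta}s_\beta-C_\alpha F_\alpha z .
\]
Its covariance is the identity and its summands are independent. Hence, in operator norm,
\begin{equation}\label{eq:small}
\|C_\alpha-\Phi_{\alpha\alpha}\|\le1,\quad
\|\Phi_{\alpha\beta}\|\le1\ \ (\beta\notin\Sc_\alpha\cup\{\alpha\}).
\end{equation}

The block matrix $\Phi=(\Phi_{\alpha\beta})$ factors through $\RR^{2TA}$. Let $\Phi'$ have the blocks $B_{\alpha\beta}\Phi_{\alpha\beta}$. Writing $B$ as a sum of $b$ rank-one matrices expresses $\Phi'$ as a sum of $b$ copies of $\Phi$ with rescaled rows and columns. Thus
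\[
\rank\Phi'\le n_0:=2TAb .
\]

Let $C$ be block diagonal with blocks $C_\alpha$, and let $\kappa=\sum_{\alpha,\beta}|B_{\alpha\beta}|\ge1$. The blocks of $\Phi'$ with $\beta\in\Sc_\alpha$ vanish, so \eqref{eq:small} gives $\|C-\Phi'\|\le\kappa$. By Weyl's inequality, at most $n_0$ singular values of $C$ exceed $\kappa$. Applying concavity of the logarithm to these values, we get
\[
\log\det C\le 2TK\log\kappa+\frac{n_0}{2}\log\Bigl(1+\frac{\|C\|_F^2}{n_0}\Bigr).
\]

By \eqref{eq:power} and \eqref{eq:trace}, $\EE\|C\|_F^2=O(TP)$ for $P\ge1$. Sum \eqref{eq:genie} over $\alpha$, average over the gains using Jensen's inequality, and divide by $T$. The rates \eqref{eq:linrate} satisfy
\[
\sum_\alpha R_\alpha\le Ab\log P+O(1),
\]
uniformly over all linear schemes. With \eqref{eq:binom} and \eqref{eq:rankB}, this yields $\dlin\le Ab\le K^{2h_2(1/p)}$, which is the second bound in \eqref{eq:main}.

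\end{document}
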